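# The qubit–qutrit separability probability is 1687/62491: exact PPT probabilities for all 2 × n systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the probability that a random state of a $2\times n$ system has positive partial transpose (PPT), for every $n$ and every induced measure, over both $\mathbb C$ and $\mathbb R$. Over $\mathbb C$ it equals the probability of a ballot event. In particular, the Hilbert–Schmidt separability probability is $1687/62491$ for qubit–qutrit states and $151/1152$ for their real counterparts. This disproves the conjectured values $27/1000$ and $860/6561$.

## 1. Introduction

Życzkowski, Horodecki, Sanpera and Lewenstein [2] asked in 1998 what fraction of quantum states is separable.

Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $G$ be an $r\times 2n$ matrix of independent standard Gaussians over $\mathbb F$. The state $\rho=G^*G/\operatorname{Tr}G^*G$ on $\mathbb F^2\otimes\mathbb F^n$ follows the *induced measure* with environment dimension $r$ [3]. The flat *Hilbert–Schmidt measure* is the case $r=2n$ over $\mathbb C$ and $r=2n+1$ over $\mathbb R$.

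The partial transpose $\rho^\Gamma$ exchanges the two off-diagonal $n\times n$ blocks of $\rho$. Put
$$P^{\mathbb F}_{n,r}=\Pr(\rho^\Gamma\ge0).$$
For $n=2,3$ this is the probability that $\rho$ is separable [4]. As in [5, 9], a real state is called separable if it is separable as a complex state.

Throughout, $r>n\ge2$ and $p=r-n$. Random states of rank at most $n$ are almost surely entangled [11].

### Previous results

- Lovas and Andai [5] proved $P^{\mathbb R}_{2,5}=29/64$.
- Huong and Khoi [6] proved Slater's conjecture $P^{\mathbb C}_{2,4}=8/33$. See also the exposition [7].
- Slater and Dunkl [8] conjectured a formula for $P^{\mathbb C}_{2,r}$. Individual values were later reproduced by symbolic integration [9].
- For $n\ge3$, exact results exist for subfamilies such as X-states [10]. For the full state space, to my knowledge, no exact value was known. From simulations, Slater [9] conjectured $P^{\mathbb C}_{3,6}=27/1000$ and $P^{\mathbb R}_{3,7}=860/6561$. He also suggested $P^{\mathbb C}_{4,8}=16/12375$ and $P^{\mathbb C}_{5,10}=125/4790016$.

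### New results

Suppose that $n$ candidates each receive $2r-n$ votes, so there are $L=n(2r-n)$ votes in all. Let $f_{n,r}$ be the number of vote sequences whose running totals always satisfy $\lambda_1\ge\dots\ge\lambda_n$. These are the standard Young tableaux of rectangular shape, so the hook formula gives
$$f_{n,r}=L!\prod_{j=0}^{n-1}\frac{j!}{(2r-n+j)!}.$$
Let $D_{n,r}$ be the number of these sequences that also satisfy $\lambda_1-\lambda_n\le r-n$ at all times. Write $\Delta(z)=\prod_{a<b}(z_b-z_a)$.

**Theorem 1.** *We have $P^{\mathbb C}_{n,r}=D_{n,r}/f_{n,r}$. Moreover,*
$$D_{n,r}=\frac1{r^n}\sum_{Z}|\Delta(Z)|^2\Big(\prod_{\zeta\in Z}\zeta\Big)^{n}\Big(\sum_{\zeta\in Z}\zeta\Big)^{L},\tag{1}$$
*where $Z$ runs over the $n$-element sets of $r$-th roots of unity.*

For the real case, define
$$J(a,b)=\frac1{\Gamma(a)\Gamma(b)}\ \mathrm{p.v.}\!\int_{-1}^1(1-\xi)^{a-1}(1+\xi)^{b-1}\frac{d\xi}{\xi}\qquad(\operatorname{Re}a,\operatorname{Re}b>0).$$
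The substitution $\xi\to-\xi$ and the beta integral give
$$J(a,b)=-J(b,a),\qquad b\,J(a,b+1)=J(a,b)+\frac{2^{a+b-1}}{\Gamma(a+b)}.\tag{2}$$
These relations extend $J$ to an entire function on $\mathbb C^2$.

Given a parameter $\gamma$, put $a_{jl}=\gamma-j+l(\gamma-1)$. For $0\le j,k<p$, define the power series
$$v_j=\sum_{l\ge0}\frac{q^l}{l!\,\Gamma(a_{jl})},\qquad 
Q_{jk}=\sum_{l,m\ge0}\frac{(-1)^mq^{l+m}}{l!\,m!}\times\begin{cases}\dfrac{J(a_{jl},a_{km})}{i\pi},&l+m\text{ even},\\[2mm] \dfrac1{\Gamma(a_{jl})\Gamma(a_{km})},&l+m\text{ odd}.\end{cases}$$
Let $\mathcal P_\gamma(q)=\operatorname{Pf}Q$ if $p$ is even, and $\mathcal P_\gamma(q)=\operatorname{Pf}\begin{pmatrix}Q&v\\-v^T&0\end{pmatrix}$ if $p$ is odd. We write $[q^n]$ for the coefficient of $q^n$.

**Theorem 2.** *With $\gamma=(r+1)/2$,*
$$P^{\mathbb R}_{n,r}=(-i)^{n(p-1)+\binom p2}\,\frac{\pi^{(p-1)/2}\,\Gamma(\gamma)}{(\gamma-1)^n}\prod_{j=0}^{n-1}\frac{\Gamma(r-j/2)}{\Gamma((n-j)/2)}\ [q^n]\,\mathcal P_\gamma(q).$$

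**Corollary 3.** *The Hilbert–Schmidt separability probabilities of $2\times3$ systems are*
$$P^{\mathbb C}_{3,6}=\frac{1687}{62491},\qquad P^{\mathbb R}_{3,7}=\frac{151}{1152}.$$
*The two-qubit formula conjectured by Slater and Dunkl holds for every $r\ge3$:*
$$P^{\mathbb C}_{2,r}=1-\frac{2(2r^2-2r+1)\,(2r-2)!\,(2r-1)!}{(r-1)!\,(3r-1)!}.$$

The table compares the theorems with Slater's simulations [9]. Parentheses give one standard error, computed from his sample sizes. The proofs do not use these data.

| $\mathbb F,\ n,\ r$ | This paper | Simulation |
|---|---|---|
| $\mathbb C,3,4$ | $1/6006\approx0.00016650$ | $0.00016678(71)$ |
| $\mathbb C,3,5$ | $41/8398\approx0.0048821$ | $0.0048830(41)$ |
| $\mathbb C,3,6$ | $1687/62491\approx0.0269959$ | $0.0269977(30)$ |
| $\mathbb C,4,8$ | $\approx0.0012925$ | $0.0012924(19)$ |
| $\mathbb C,5,10$ | $\approx0.00002636$ | $0.00002610(20)$ |
| $\mathbb R,3,7$ | $151/1152\approx0.1310764$ | $0.1310778(57)$ |

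For $n\ge4$, the PPT probability is only an upper bound on the separability probability.

### Method

The main step resembles the *dummy summation* idea that Huang and Wei [1] used for entropy variances in Jacobi ensembles. They replace the reciprocal of a product of linear factors by its partial fraction expansion. After the order of summation is exchanged, the inner sums can be evaluated.

Here the PPT probability becomes a Jacobi-type matrix integral whose obstacle is a product $\prod_{a,l}(w_a-iy_l)^{-1}$. We use its multivariate partial fraction expansion, attach a dummy variable to each simple fraction, and exchange the order of integration. The last step of the real case iterates the recurrence (2), which is a *re-summation* in their sense. No identity from [1] is needed.

The integer $D_{n,r}$ is known in another context. It is the degree of the quantum Grassmannian of degree-$n$ rational curves in $\mathrm{Gr}(n,r)$, computed by Ravi, Rosenthal and Wang, and (1) is a case of the Vafa–Intriligator formula [12]. What is new in Theorem 1 is the identity $P^{\mathbb C}_{n,r}=D_{n,r}/f_{n,r}$. We include a short proof of (1) for completeness.

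## 2. Reduction to an eigenvalue integral

Let $\beta=1$ for $\mathbb R$ and $\beta=2$ for $\mathbb C$. Put
$$\nu_m=1+\tfrac\beta2(m-1),\qquad \Gamma_m(a)=\prod_{j=0}^{m-1}\Gamma\big(a-\tfrac{\beta j}2\big),\qquad c_m=\frac{m!\,\Gamma_m(\beta m/2)}{\Gamma(\beta/2)^m}.$$
For $t\in\mathbb R^m$ we write $[dt]=dt/(2\pi)^m$.

### 2.1 PPT as a norm bound

Write $G=(G_0\ \ G_1)$ with $r\times n$ blocks, and set
$$B=G_0^*G_0+G_1^*G_1,\qquad K=G\,(I_2\otimes B^{-1/2}).$$
Block multiplication gives
$$I_2\otimes B-G^*G=U\,(G^*G)^\Gamma\,U^*,\qquad U=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$
Hence $\rho^\Gamma>0$ if and only if $K^*K<I$, that is, $KK^*<I_r$. This is the known equivalence of the PPT and reduction criteria for a qubit [13]. Normalizing one marginal is also the starting point of [5, 6].

The polynomial $\det(G^*G)^\Gamma$ is not identically zero. To see this, take $G^*G$ to be a direct sum of $\lfloor n/2\rfloor$ two-qubit Bell projectors and, if $n$ is odd, one copy of $I_2$. This matrix has rank at most $n$ and an invertible partial transpose. So $\rho^\Gamma$ is almost surely invertible.

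Define
$$M(\kappa)=\mathbb E\big[\det(I_r-KK^*)^\kappa\,\mathbf 1\{KK^*<I_r\}\big].$$
This function is analytic for $\operatorname{Re}\kappa>0$, and $M(\kappa)\to P^{\mathbb F}_{n,r}$ as $\kappa\downarrow0$. It therefore suffices to compute $M$ for large real $\kappa$ and continue analytically. Until that continuation, we assume
$$\gamma:=\nu_r+\kappa>4r.$$

### 2.2 Three standard facts

On the $m\times m$ Hermitian matrices over $\mathbb F$, let $dX$ be $\pi^{-\beta m(m-1)/4}$ times Lebesgue measure in the independent real coordinates. Normalize Lebesgue measure $dG$ by $\int e^{-\operatorname{Tr}G^*G}dG=1$. We use the following facts [14].

**(F1) The Wishart integral.** For $a>\nu_m-1$, let $R_{m,a}(X)=(\det X)^{a-\nu_m}\mathbf 1\{X>0\}/\Gamma_m(a)$. If all $\operatorname{Re}w_j>0$, then
$$\int e^{-\sum w_jX_{jj}}R_{m,a}(X)\,dX=\prod_j w_j^{-a}.$$

**(F2) Polar decomposition.** Under $G\mapsto(K,B)$, the measure $dG$ becomes the product of the law of $K$ and $R_{n,\beta r}(B)\,dB$. This is the polar decomposition of the $2r\times n$ matrix obtained by stacking $G_0$ on $G_1$.

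**(F3) Fourier inversion.** Let $\phi$ be continuous and conjugation invariant, with $e^{-c\operatorname{Tr}X}\phi(X)$ integrable. Put $\Phi(w)=\int e^{-\sum w_jX_{jj}}\phi(X)\,dX$, where $w_j=c+it_j$. Then
$$\phi(xI)=\frac1{c_m}\int_{\mathbb R^m}e^{x\sum w_j}\,\Phi(w)\,|\Delta(t)|^\beta\,[dt]$$
whenever this integral converges absolutely.

Fact (F3) is Fourier inversion followed by Weyl's integration formula. To check the constant, take $\phi=e^{-\operatorname{Tr}X^2/2}$ and $x=c=0$, and use Mehta's integral $\int e^{-|t|^2/2}|\Delta(t)|^\beta dt=(2\pi)^{m/2}c_m$.

### 2.3 The integral

From now on, $w_a=1+it_a$ and $\omega(t)=e^{1+it}(1+it)^{-\gamma}$.

**Proposition 4.**
$$M(\kappa)=\frac{\Gamma_n(\beta r)\Gamma_r(\gamma)}{c_nc_r}\int_{\mathbb R^n}\!\int_{\mathbb R^r}e^{-i\sum y_l}\prod_{a}\omega(t_a)\,\frac{|\Delta(t)\Delta(y)|^\beta}{\prod_{a,l}(w_a-iy_l)^\beta}\,[dt]\,[dy].\tag{3}$$

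*Proof.* We have $|1+iy|\le2|w_a|\,|w_a-iy|$ and $|y-y'|\le|1+iy|\,|1+iy'|$. Therefore
$$\frac{|\Delta(t)\Delta(y)|}{\prod_{a,l}|w_a-iy_l|}\le2^{rn}\prod_a|w_a|^{r+n-1}\prod_l|1+iy_l|^{-p-1}.\tag{4}$$
Since $p\ge1$ and $\gamma>4r$, the integral (3) converges absolutely.

By (F2), the image of the measure $R_{r,\gamma}(I-GG^*)\,dG$ under $G\mapsto B$ has density
$$u(B)=R_{n,\beta r}(B)\ \mathbb E_K\,R_{r,\gamma}\big(I-K(I_2\otimes B)K^*\big).$$
This density is continuous, compactly supported and conjugation invariant. Its value at the identity is
$$u(I)=\frac{M(\kappa)}{\Gamma_n(\beta r)\Gamma_r(\gamma)}.$$

For $y\in\mathbb R^n$ we have $\int e^{i\sum y_lB_{ll}}u(B)\,dB=\phi_y(I)$, where
$$\phi_y(X)=\int R_{r,\gamma}(X-GG^*)\,e^{i\sum y_lB_{ll}}\,dG.$$
The function $\phi_y$ is continuous and conjugation invariant, and $e^{-\operatorname{Tr}X}\phi_y$ is integrable. By (F1) and entrywise Gaussian integration, its Laplace transform is
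$$\prod_aw_a^{-\gamma}\prod_{a,l}(w_a-iy_l)^{-\beta}.$$
Apply (F3) to $\phi_y$ with $c=1$, and then to $u$ with $c=0$. ∎

## 3. The dummy variables

Consider the $r\times r$ determinants whose $a$-th rows are as shown:
$$C(t,y)=\det\Big[1,\ w_a,\ \dots,\ w_a^{p-1},\ \frac1{w_a-iy_1},\ \dots,\ \frac1{w_a-iy_n}\Big],$$
$$E(t,x)=\det\big[1,\ w_a,\ \dots,\ w_a^{p-1},\ e^{-w_ax_1},\ \dots,\ e^{-w_ax_n}\big].$$

**Lemma 5.**
$$\frac{\Delta(t)\Delta(y)}{\prod_{a,l}(w_a-iy_l)}=i^{\,np-\binom p2}\,C(t,y),\qquad C(t,y)=\int_{[0,\infty)^n}e^{iy\cdot x}E(t,x)\,dx.\tag{5}$$

*Proof.* The first identity is the classical Cauchy–Vandermonde determinant. Put $h_l=iy_l$. The polynomial $C\prod_{a,l}(w_a-h_l)$ is alternating in $w$ and in $h$, and has degree $\binom r2+\binom n2$. It is therefore a constant multiple of $\Delta(w)\Delta(h)$.

Taking residues of $C$ at $w_{p+l}=h_l$ for $l=1,\dots,n$ shows that the constant is $(-1)^{np+\binom n2}$. Now use
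$$\Delta(w)\Delta(h)=i^{\binom r2+\binom n2}\Delta(t)\Delta(y),\qquad \tbinom r2=\tbinom p2+\tbinom n2+np.$$

For the second identity, insert $(w-iy)^{-1}=\int_0^\infty e^{-(w-iy)x}dx$ in each of the last $n$ columns. ∎

Let $g_a(x)=x^{a-1}\mathbf 1\{x>0\}/\Gamma(a)$. For $a,b>1$ and all real $x$,
$$\int_{\mathbb R}e^{x(1+it)}(1+it)^{-a}\,[dt]=g_a(x),\qquad g_a*g_b=g_{a+b}.\tag{6}$$

## 4. Proof of Theorem 1

Here $\beta=2$, $\nu_r=r$ and $c_m=m!\,\Gamma_m(m)$. Write $\mathbf 1=(1,\dots,1)$.

**Step 1: exchange the integrations.** By (5), the fraction in (3) equals $(-1)^{np+\binom p2}C^2$. The convolution theorem gives
$$\int e^{-i\sum y_l}\,C(t,y)^2\,[dy]=\int_{[0,1]^n}E(t,x)\,E(t,\mathbf 1-x)\,dx.$$
Next integrate over $t$ using (6) and Andréief's identity,
$$\int\det[\varphi_j(t_a)]\det[\chi_k(t_a)]\prod_{a=1}^r d\mu(t_a)=r!\,\det\Big[\int\varphi_j\chi_k\,d\mu\Big].$$
The result is
$$M(\kappa)=(-1)^{np+\binom p2}\,\frac{\Gamma_n(2r)\Gamma_r(\gamma)}{\Gamma_n(n)\Gamma_r(r)}\;W,\tag{7}$$
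where
$$W=\frac1{n!}\int_{[0,1]^n}\det\begin{pmatrix}g_{\gamma-j-k}(1)&g_{\gamma-j}(x_m)\\ g_{\gamma-k}(1-x_l)&g_\gamma(x_m-x_l)\end{pmatrix}dx.$$
The rows are indexed by $0\le j<p$ and $1\le l\le n$, and the columns by $0\le k<p$ and $1\le m\le n$. We call $l$ and $m$ the dummy indices.

**Step 2: integrate out the dummy variables.** Expand the determinant over permutations. A cycle consisting only of dummy indices contributes zero, because $g_\gamma(x_m-x_l)\ne0$ requires $x_m>x_l$.

Every other permutation arises uniquely from a permutation $\sigma$ of $\{0,\dots,p-1\}$ by inserting an ordered list of $d_j\ge0$ dummy indices between $j$ and $\sigma(j)$, where $\sum d_j=n$. Its sign is $(-1)^n\operatorname{sgn}\sigma$. For given $\sigma$ and $(d_j)$ there are $n!$ ways to fill the lists.

By (6), a chain from $j$ to $k$ through $d$ dummy indices integrates to
$$g_{(d+1)\gamma-j-k}(1)=\frac1{\Gamma((d+1)\gamma-j-k)}.$$
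Indeed, for $d\ge1$ it is the convolution of $g_{\gamma-j}$, of $d-1$ copies of $g_\gamma$, and of $g_{\gamma-k}$, evaluated at $1$. Hence
$$W=(-1)^n\,[q^n]\det\Big[\sum_{d\ge0}\frac{q^d}{\Gamma((d+1)\gamma-j-k)}\Big]_{0\le j,k<p}.$$

This expression is entire in $\gamma$. With it, (7) holds for all $\kappa>0$, and we may let $\gamma\to r$. Reverse the rows by $j\to p-1-j$, and note that $\Gamma_n(2r)/\Gamma_n(n)=L!/f_{n,r}$. With the convention $1/m!=0$ for $m<0$, we obtain
$$P^{\mathbb C}_{n,r}=\frac{L!}{f_{n,r}}\,[q^n]\det\Big[\sum_{d\ge0}\frac{((-1)^{p-1}q)^d}{(dr+n+j-k)!}\Big]_{0\le j,k<p}.\tag{8}$$

**Step 3: count walks.** Define an operator $S$ on $\mathbb C^r$ by
$$Se_j=e_{j+1}\quad(0\le j<r-1),\qquad Se_{r-1}=(-1)^{p-1}q\,e_0.$$
The $(j,k)$ entry in (8) is $(e^S)_{n+j,\,k}$. Let $\widehat S$ be the derivation induced by $S$ on $\Lambda^p\mathbb C^r$. The determinant in (8) is then the coefficient of $e_n\wedge\dots\wedge e_{r-1}$ in $e^{\widehat S}(e_0\wedge\dots\wedge e_{p-1})$.

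View a basis vector of $\Lambda^p\mathbb C^r$ as a configuration of $p$ particles on the cycle $\mathbb Z/r$. Then $\widehat S$ moves one particle one step forward to a vacant site. The move $r-1\to0$ has weight $q$, since $(-1)^{p-1}$ cancels the reordering sign. All other moves have weight $1$.

A walk from $\{0,\dots,p-1\}$ to $\{n,\dots,r-1\}$ of weight $q^d$ has exactly $np+dr$ steps. This equals $L$ precisely when $d=n$. So (8) says that $f_{n,r}P^{\mathbb C}_{n,r}$ is the number of $L$-step walks between these two configurations.

Now follow the $n$ vacant sites, and reflect the cycle by $x\mapsto r-1-x$. We obtain $n$ particles that move forward from $\{0,\dots,n-1\}$ to $\{p,\dots,r-1\}$ in $L$ steps.

Lift their positions to $\mathbb Z$ as $z_j=n-j+\lambda_j$, where $\lambda_j$ counts the moves of particle $j$. The exclusion rule $z_1>\dots>z_n>z_1-r$ becomes
$$\lambda_1\ge\dots\ge\lambda_n\ge\lambda_1-(r-n).$$
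Such a lift is determined by its set of residues and its sum. The final condition is therefore $\lambda_1=\dots=\lambda_n=2r-n$. Thus the number of walks is $D_{n,r}$, which proves $P^{\mathbb C}_{n,r}=D_{n,r}/f_{n,r}$.

**Step 4: formula (1).** Apply the same construction to the $n$ particles, with $Se_{r-1}=(-1)^{n-1}e_0$. This operator has orthonormal eigenvectors $r^{-1/2}\sum_j\zeta^{-j}e_j$ with eigenvalues $\zeta$, where $\zeta^r=(-1)^{n-1}$. Expanding the required matrix element of $\widehat S^{\,L}$ in wedge products of these eigenvectors gives
$$D_{n,r}=r^{-n}\sum_Z|\Delta(Z)|^2\Big(\prod_{\zeta\in Z}\zeta\Big)^{-p}\Big(\sum_{\zeta\in Z}\zeta\Big)^L,$$
summed over the $n$-element sets of such $\zeta$.

Since $(\prod\zeta)^r=1$, the exponent $-p$ may be replaced by $n$. Multiplying $Z$ by a $2r$-th root of unity then leaves the summand unchanged, because $n^2+L=2nr$. So we may use $r$-th roots of unity instead. ∎

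## 5. Proof of Theorem 2

Here $\beta=1$ and $\nu_r=(r+1)/2$. Write $s(t)=\operatorname{sgn}\Delta(t)$ and $\widehat\psi(\xi)=\int e^{-it\cdot\xi}\psi(t)\,[dt]$. Let $\Sigma_m$ be the set of $\xi\in\mathbb R^m$ such that $-\xi$ is a rearrangement of $\xi$.

**Lemma 6.** *If $\psi\in L^1(\mathbb R^m)$ and $\widehat\psi$ vanishes on $\Sigma_m$, then $\int s(t)\psi(t)\,dt=0$.*

*Proof.* By de Bruijn's identity [15], $s(t)=\operatorname{Pf}[\operatorname{sgn}(t_b-t_a)]$, where the matrix is bordered by ones if $m$ is odd. Thus $s$ is a signed sum of products of factors $\operatorname{sgn}(t_b-t_a)$ over disjoint pairs $\{a,b\}$. In each factor insert the boundedly convergent limit
$$\operatorname{sgn}\tau=\lim_{\varepsilon\downarrow0}\frac1{i\pi}\int_{\varepsilon<|\xi|<1/\varepsilon}e^{i\xi\tau}\,\frac{d\xi}\xi.\tag{9}$$
For fixed $\varepsilon$, the $t$-integral evaluates $\widehat\psi$ only at points of $\Sigma_m$, so it vanishes. Dominated convergence finishes the proof. ∎

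By (3) and (5),
$$M(\kappa)=i^{\,np-\binom p2}\,\frac{\Gamma_n(r)\Gamma_r(\gamma)}{c_nc_r}\int s(y)\psi_1(y)\,[dy],\tag{10}$$
where
$$\psi_1(y)=e^{-i\sum y_l}\int_{\mathbb R^r}s(t)\,C(t,y)\prod_a\omega(t_a)\,[dt].$$
We compare $\psi_1$ with the simpler function
$$\psi_2(y)=\frac{r!}{p!}\prod_l(1+iy_l)^{-\gamma}\int_{\mathbb R^p}s(t_1,\dots,t_p,y_1,\dots,y_n)\,\Delta(w_1,\dots,w_p)\prod_{a\le p}\omega(t_a)\,[dt].$$
Both functions are integrable; for $\psi_1$ this follows from (4).

The next lemma shows that the constraint $x\ge0$ on the dummy variables can be dropped.

**Lemma 7.** $\displaystyle\int s\,\psi_1\,dy=\int s\,\psi_2\,dy$.

*Proof.* For $\xi\in\mathbb R^n$, put
$$\Psi(\xi)=\int_{\mathbb R^r}s(t)\,E(t,\mathbf 1+\xi)\prod_a\omega(t_a)\,[dt].$$
By (5), $\psi_1(y)=\int_{[-1,\infty)^n}e^{iy\cdot\xi}\Psi(\xi)\,d\xi$.

The function $\Psi$ is continuous and is $O(e^{-\sum\xi_l})$. It vanishes when some $\xi_l=-1$, because two columns of $E$ then coincide. Fourier inversion therefore holds at every point:
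$$\widehat\psi_1(\xi)=\Psi(\xi)\,\mathbf 1\{\xi_l>-1\text{ for all }l\}.\tag{11}$$

Expanding $E$ and using the antisymmetry of $s$, we get $\Psi(\xi)=r!\int s(t)\chi_\xi(t)\,[dt]$, where
$$\chi_\xi(t)=\prod_{a\le p}e^{w_a}w_a^{a-1-\gamma}\ \prod_{l\le n}e^{-\xi_lw_{p+l}}\,w_{p+l}^{-\gamma}.$$
Rename $t_{p+l}$ as $y_l$ and antisymmetrize in $t_1,\dots,t_p$. This gives
$$\widehat\psi_2(\xi)=e^{\sum\xi_l}\,\Psi(\xi).\tag{12}$$

We claim that $\Psi(\xi)=0$ whenever $\xi\in\Sigma_n$ and $\mu:=\max_l|\xi_l|\ge1$. By (6),
$$\widehat\chi_\xi(\eta)=e^{\sum\eta_a}\prod_{a\le p}g_{\gamma-a+1}(1-\eta_a)\prod_{l\le n}g_\gamma(-\xi_l-\eta_{p+l}).$$
Suppose this is nonzero. Then $\eta_a<1$ for $a\le p$, and $\eta_{p+l}<-\xi_l$ for all $l$. So every coordinate of $\eta$ is less than $\mu$. Some $\xi_l$ equals $\mu$, so some coordinate of $\eta$ is less than $-\mu$. Hence $\eta\notin\Sigma_r$, and Lemma 6 proves the claim.

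On $\Sigma_n$ we also have $\sum\xi_l=0$. Together with the claim, (11) and (12) show that $\widehat\psi_1=\widehat\psi_2$ on $\Sigma_n$. Now apply Lemma 6 to $\psi_1-\psi_2$. ∎

**The $y$-integrals.** These now factor, because
$$s(t,y)\,s(y)=s(t)\prod_{a,l}\operatorname{sgn}(y_l-t_a)$$
almost everywhere. For $t_1<\dots<t_p$ and almost every $y\in\mathbb R$,
$$\prod_a\operatorname{sgn}(y-t_a)=(-1)^p+2\sum_a(-1)^{p-a}\mathbf 1\{y>t_a\}.$$
Since $\int_{\mathbb R}(1+iy)^{-\gamma}dy=0$, it follows that
$$\int_{\mathbb R}\prod_a\operatorname{sgn}(y-t_a)\,(1+iy)^{-\gamma}\,[dy]=\frac{(-1)^{p-1}}{i\pi(\gamma-1)}\sum_{a=1}^p(-1)^{a-1}w_a^{1-\gamma}.$$

Substitute this into (10), using Lemma 7, $c_m=m!\,\pi^{-m/2}\Gamma_m(m/2)$ and $z^n/n!=[q^n]e^{qz}$. We obtain
$$M(\kappa)=(-i)^{n(p-1)+\binom p2}\,\frac{\pi^{p/2}\,\Gamma_n(r)\,\Gamma_r(\gamma)}{(\gamma-1)^n\,\Gamma_n(n/2)\,\Gamma_r(r/2)}\ [q^n]\,Y(q),\tag{13}$$
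where
$$Y(q)=\int_{t_1<\dots<t_p}\Delta(w)\prod_{a=1}^p\omega(t_a)\exp\big((-1)^{a-1}q\,w_a^{1-\gamma}\big)\,[dt].$$

**The Pfaffian.** We show that $Y=\mathcal P_\gamma$ by Mehta's method of integration over alternate variables [14, 15]. With $w=1+it$, let
$$\varphi_j^\pm(t)=w^j\,\omega(t)\,e^{\pm qw^{1-\gamma}},\qquad F_j(t)=\int_{-\infty}^t\varphi_j^+(t')\,[dt'].$$
The integrand of $Y$ is the determinant with rows $\varphi^+(t_1),\varphi^-(t_2),\varphi^+(t_3),\dots$.

Integrate $t_1,t_3,\dots$ between their neighbours, and successively add each odd row to the next odd row. The rows become
$$F(t_2),\ \varphi^-(t_2),\ F(t_4),\ \varphi^-(t_4),\ \dots$$
If $p$ is odd, the last row is $F(\infty)$, which equals $v$ by (6).

This determinant is symmetric in $t_2,t_4,\dots$. We may therefore drop their ordering and divide by $\lfloor p/2\rfloor!$. Expanding the determinant then gives the Pfaffian of the matrix
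$$\int\big(F_j\varphi_k^--F_k\varphi_j^-\big)\,[dt],\tag{14}$$
bordered by $v$ if $p$ is odd.

By (6), (9) and $\mathbf 1\{t_1<t_2\}=\frac12(1+\operatorname{sgn}(t_2-t_1))$, we have for $a,b>1$
$$T(a,b):=\int_{t_1<t_2}e^{w_1+w_2}w_1^{-a}w_2^{-b}\,[dt]=\frac1{2\Gamma(a)\Gamma(b)}+\frac{J(a,b)}{2i\pi}.$$
Expanding (14) in powers of $q$ gives
$$\sum_{l,m\ge0}\frac{q^{l+m}}{l!\,m!}\Big[(-1)^mT(a_{jl},a_{km})-(-1)^lT(a_{km},a_{jl})\Big]=Q_{jk}.$$
Hence $Y=\mathcal P_\gamma$.

The coefficient $[q^n]\mathcal P_\gamma$ is entire in $\gamma$. So (13), with $\mathcal P_\gamma$ in place of $Y$, holds for all $\kappa>0$. Let $\gamma\to(r+1)/2$. At this point $\Gamma_r(\gamma)/\Gamma_r(r/2)=\Gamma(\gamma)/\sqrt\pi$, and Theorem 2 follows. ∎

## 6. Proof of Corollary 3

### Complex 2 × 3 states

Take $n=3$ and $r=6$, so $L=27$. The summand of (1) is unchanged when $Z$ is rotated. With $\zeta=e^{i\pi/3}$, the twenty triples of sixth roots of unity fall into three types.

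| Representative | Number | $\lvert\Delta\rvert^2$ | Cube of product | Sum |
|---|---|---|---|---|
| $\{\zeta^{-1},1,\zeta\}$ | 6 | 3 | $1$ | 2 |
| $\{1,\zeta,-\zeta\}$ and its conjugate | 12 | 12 | $-1$ | 1 |
| $\{1,\zeta^2,\zeta^4\}$ | 2 | 27 | $1$ | 0 |

Therefore
$$D_{3,6}=\frac{18\cdot2^{27}-144}{216}=11184810,\qquad f_{3,6}=\frac{2\cdot27!}{9!\,10!\,11!}=414315330.$$
Dividing both numbers by $6630$ gives $P^{\mathbb C}_{3,6}=1687/62491$.

### Real 2 × 3 states

Take $n=3$ and $r=7$, so $p=\gamma=4$. Theorem 2 reads
$$P^{\mathbb R}_{3,7}=6237000\;i\pi\;[q^3]\operatorname{Pf}Q.$$
Write
$$Q=\frac{A_0+q^2A_2}{i\pi}+qA_1+q^3A_3+O(q^4).$$
List the entries of each matrix in the order $01,02,03,12,13,23$, and define
$$\langle x,y\rangle=x_1y_6-x_2y_5+x_3y_4+x_4y_3-x_5y_2+x_6y_1.$$
Since $\operatorname{Pf}Q=\frac12\langle Q,Q\rangle$,
$$P^{\mathbb R}_{3,7}=6237000\,\big(\langle A_0,A_3\rangle+\langle A_1,A_2\rangle\big).$$

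Iterating (2) from $J(a,a)=0$ gives, for integers $b\ge a\ge1$,
$$J(a,b)=\frac1{(b-1)!}\sum_{c=a}^{b-1}\frac{2^{a+c-1}(c-1)!}{(a+c-1)!}.$$
With $(a,b)=(4-j,4-k)$, the $jk$ entry of $A_0$ is $J(a,b)$. The $jk$ entry of $A_2$ is the sum of the three terms below, shown multiplied by $315\cdot9!$.

| $jk$ | $\frac12J(a+6,b)$ | $-J(a+3,b+3)$ | $\frac12J(a,b+6)$ |
|---|---|---|---|
| 01 | $-12032/11$ | $10752/11$ | $14592/11$ |
| 02 | $-5120$ | $10752$ | $7680$ |
| 03 | $-21248$ | $75264$ | $37632$ |
| 12 | $-29952$ | $32256$ | $39168$ |
| 13 | $-110592$ | $290304$ | $193536$ |
| 23 | $-521856$ | $725760$ | $749952$ |

The entries of $A_1$ and $A_3$ involve only factorials. Altogether,
$$\begin{aligned}
A_0&=-\tfrac2{45}\,(2,\ 10,\ 25,\ 15,\ 45,\ 45),\\
A_1&=-\tfrac1{1440}\,(1,\ 8,\ 38,\ 18,\ 108,\ 180),\\
A_2&=\tfrac{512}{315\cdot9!}\,\big(\tfrac{26}{11},\ 26,\ 179,\ 81,\ 729,\ 1863\big),\\
A_3&=\tfrac1{2\cdot12!}\,(5,\ 70,\ 631,\ 279,\ 3348,\ 11484).
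\end{aligned}$$
Thus $\langle A_1,A_2\rangle=1/6237000$ and $\langle A_0,A_3\rangle=-3003/(45\cdot12!)$. It follows that
$$P^{\mathbb R}_{3,7}=1-\frac{1001}{1152}=\frac{151}{1152}.$$

### Two qubits

For $n=2$, the number $D_{2,r}$ counts Dyck paths of length $L=4r-4$ and height at most $r-2$. The reflection principle gives
$$D_{2,r}=\sum_{m\in\mathbb Z}\left[\binom L{2r-2+mr}-\binom L{2r-1+mr}\right].$$
The term $m=0$ is $f_{2,r}=L!/((2r-2)!\,(2r-1)!)$, and the only other nonzero terms are $m=\pm1$. Hence
$$f_{2,r}-D_{2,r}=\binom L{r-1}-2\binom L{r-2}+\binom L{r-3}=\frac{2(2r^2-2r+1)\,L!}{(r-1)!\,(3r-1)!}.$$
Dividing by $f_{2,r}$ gives the stated formula. By the duplication formula for $\Gamma$, it is the formula of [8] with $k=r-4$. For $r=4$ it recovers the Huong–Khoi value, as $32/132=8/33$. ∎
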